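\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Dimension-free Berry--Esseen bounds for polynomials under moment conditions via new bounds on the Ornstein--Uhlenbeck semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Berry--Esseen theorem is proved for arbitrary polynomials of degree $k$ in a standardised sum of $n$ independent isotropic random vectors. The bound is of order $n^{-1/2}$, and requires neither smoothness of the summands nor non-degeneracy of the polynomial. It involves the dimension only through the Hilbert--Schmidt norms of the cumulants of order at most $\max\{4,2k\}$. In particular, if the summands have normal moments up to this order, then the Kolmogorov distance is at most $C_kn^{-1/2}$ in every dimension. Both the rate and the number of moments are best possible. We also obtain a fourth moment bound, sharp conditions on the growth of the dimension, and the rate $n^{-(p-1)/2}$ for summands with $p$ matching moments and a normal component.
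\end{abstract}

\noindent{\bf AMS 2020 Subject Classification:} 60F05, 60H07

\section{Introduction}

In 1991, G\"otze \cite{gotze91} used Stein's method to prove a Berry--Esseen theorem for convex subsets of $\R^d$. His argument, like that of Barbour \cite{barbour}, rests on the Ornstein--Uhlenbeck semigroup
\[T_\delta h(x)=\E h(\delta x+\sqrt{1-\delta^2}Z),\qquad 0\le\delta\le1,\]
where $Z$ is standard normal in $\R^d$. The Stein equation is solved by $-\int_0^1(T_\delta h-\E h(Z))\delta^{-1}\,\mathrm{d}\delta$.

Let $X_1,\ldots,X_n$ be independent random vectors with mean zero and identity covariance, and let $W_n=n^{-1/2}\sum_{i=1}^nX_i$. To compare $\E h(W_n)$ with $\E h(Z)$, one usually expands $T_\delta h$ in one summand at a time. The remainder then involves a power of $|X_i|$. The resulting bound grows with $d$, however closely the moments of $X_i$ resemble those of $Z$.

Gaunt \cite{gaunt16} bounded derivatives of all orders of the solution of the Stein equation, and deduced the rate $n^{-(p-1)/2}$ for smooth test functions when $p$ moments match. His multivariate bound assumes independent coordinates and contains a sum over them. He later treated statistics $g(W_n)$, again for smooth test functions \cite{gaunt20}. For convex sets and identically distributed summands, Bentkus \cite{bentkus} proved the bound $Cd^{1/4}\E|X_1|^3/\sqrt n$, with no factor $d^{1/4}$ for balls; see also Rai\v{c} \cite{raic}. Fang and Koike \cite{fk} replaced $\E|X_1|^3$ by $(\E|X_1|^4)^{1/2}$, at the cost of a logarithm. Recently, Ling \cite{ling} removed the factor $d^{1/4}$ from the third moment bound, and Zhilova \cite{zh1,zh2} obtained sharp bounds for convex sets and ellipsoids.

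Less is known about the Kolmogorov distance between $g(W_n)$ and $g(Z)$ for a general polynomial $g$ of degree $k$, whose level sets may be non-convex and singular. The classical bounds for general sets \cite{br} have constants that depend on $d$. The infinite-dimensional theory \cite{gotze79,gotze89} assumes non-degeneracy of $g$ and moment bounds on $|X_i|$. Invariance principles \cite{moo} give an exponent of $n$ of order $1/k$. The closest results come from the study of pseudorandom generators, and assume exactly matching moments. Kane \cite{kane11} obtained dimension-free rates close to $n^{-1/4}$. The analysis of Kelley and Meka \cite{km} gives $k^{O(1)}\sqrt{(\log n)/n}$, when the number of matching moments is of order $k\log n$.

In this paper, we show that every polynomial $g$ of degree at most $k$ satisfies
\begin{equation}\label{intro}
\sup_{t\in\R}|\Pb(g(W_n)\le t)-\Pb(g(Z)\le t)|\le\frac{C_k}{\sqrt n}\Big(1+\max_{i}\max_{3\le j\le K}|\kappa_j(X_i)|^{1/(j-2)}\Big).
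\end{equation}
Here $K=\max\{4,2k\}$, $|\kappa_j|$ is the Hilbert--Schmidt norm of the $j$-th cumulant tensor, and $C_k$ depends only on $k$. The quantity in brackets may be replaced by $\max_i(\E|X_i|^4)^{1/2}$, and both bounds extend to sets defined by several polynomials (Theorem \ref{main}).

If $K$ moments match, then the right-hand side of (\ref{intro}) is $C_kn^{-1/2}$, with no assumption on the dimension, on higher moments or on the dependence between coordinates. If only $K-1$ moments match, there is no dimension-free convergence at any rate (Proposition \ref{sharp}). For independent coordinates with exactly $p$ matching moments and $k>p$, normal approximation holds if and only if $d=o(n^{p-1})$ (Corollary \ref{dims}). Our constant $C_k$ is not explicit; in this respect the bound of \cite{km} is stronger.

The main tool is an expansion of $T_\delta h$ whose remainder does not involve $|X_i|$ (Proposition \ref{expand}). We use a structure theorem of Kane \cite{kane17}. The idea of expanding $T_\delta h$ by means of this theorem is also his: in \cite{kane14} he did so for vectors that match a sufficiently large number of normal moments. Our expansion needs only $K$ moments, which need not match, and its remainder is small away from the boundary of the set. In Section 3 we combine it with an induction of the type used by Bolthausen \cite{bolthausen} and Bentkus \cite{bentkus}. The usual smoothing inequality is not available, because our classes of sets are not closed under taking neighbourhoods. We use instead a crude form of the theorem itself, applied conditionally to a block of summands.

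\vspace{3mm}

\emph{Notation.} We write $|\cdot|$ for the Euclidean norm of a vector or tensor, and $\|q\|=(\E|q(Z)|^2)^{1/2}$. The monic Hermite polynomials are denoted by $H_j$. The span of the multivariate Hermite polynomials of total degree $j$ is $\Hc_j$, and $\Pi_j$ is the orthogonal projection onto it, so that $T_\delta=\sum_j\delta^j\Pi_j$. A vector-valued function belongs to $\Hc_j$ if its coordinates do.

The class $\A_{k,m}$ consists of the sets $A\subset\R^d$ with
\begin{equation}\label{class}
1_A=F(\sgn g_1,\ldots,\sgn g_m),
\end{equation}
where the $g_i$ are polynomials of degree at most $k$ and $F:\{-1,0,1\}^m\to\{0,1\}$. It is invariant under invertible affine maps. We put
\[\Delta_{k,m}(U)=\sup_{A\in\A_{k,m}}|\Pb(U\in A)-\Pb(Z\in A)|.\]
Constants $C$ may depend on fixed parameters such as $k$ and $m$, but never on $d$ or $n$.

We use three standard facts about polynomials $q$ of degree at most $k$. First, all Gaussian $L^s$ norms of $q$ with $0<s<\infty$ are equivalent, with constants depending only on $k$ and $s$, even for vector-valued $q$ (hypercontractivity; see \cite{janson}). Second, $\|\nabla q\|\le\sqrt k\|q\|$ and $\|\mathcal Nq\|\le k\|q\|$, where $\mathcal N=\sum_jj\Pi_j$. Third, for real $q\ne0$, Carbery and Wright \cite{cw} proved that
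\begin{equation}\label{cw}
\Pb(|q(Z)|\le\epsilon\|q\|)\le C\epsilon^{1/k}.
\end{equation}

\section{Bounds for the Ornstein--Uhlenbeck semigroup on polynomial sets}

We start from the key proposition in the proof of the diffuse decomposition theorem of Kane \cite{kane17}, which we quote in a slightly weakened form.

\begin{lemma}[Kane]\label{kane}
Let $j\ge2$ and $N>0$. There are $s$ and $\epsilon_0>0$, depending only on $j$ and $N$, with the following property. Suppose that $0<\epsilon<\epsilon_0$, that $q$ is a polynomial of degree $j$ with $\|q\|\le1$, and that $\Pb(|\nabla q(Z)|<\epsilon)>\epsilon^N$. Then there are polynomials $a_1,b_1,\ldots,a_s,b_s$ of degree less than $j$ such that
\[\deg a_i+\deg b_i\le j,\qquad\|a_i\|\|b_i\|\le\epsilon^{-1},\qquad\Big\|\Pi_j\Big(q-\sum_{i=1}^sa_ib_i\Big)\Big\|\le\epsilon^{1/2}.\]
\end{lemma}

For a map $Q:\R^d\to\R^M$, let $\ell_Q(z)=\min_{|\lambda|=1}|\nabla(\lambda\cdot Q)(z)|$. For a single polynomial, the next lemma is essentially the non-singular decomposition of \cite{kane14,kane17}. We need it for several polynomials at once, and so we include a proof.

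\begin{lemma}\label{decomp}
Let $k,m,N\ge1$ and $0<c<1$. There are $M_0$ and $\epsilon_0>0$, depending only on these parameters, with the following property. Let $0<\epsilon<\epsilon_0$, and let $g_1,\ldots,g_m$ have degree at most $k$ and norm at most $1$. Then there is a polynomial map $Q=(q_1,\ldots,q_M)$ of degree at most $k$, with $1\le M\le M_0$ and $\|q_i\|=1$, and there are polynomials $P_i$ on $\R^M$, such that $e_i=g_i-P_i(Q)$ has degree at most $k$ and
\[\|e_i\|\le\epsilon^N,\qquad\Pb(\ell_Q(Z)<\epsilon^c)\le\epsilon^N.\]
\end{lemma}

\begin{proof}
Suppose not. For each $\nu\ge2$, take a counterexample to the statement with $M_0=\nu$ and $\epsilon_0=1/\nu$. Fix a non-principal ultrafilter. All polynomials and scalar coefficients below are sequences indexed by $\nu$, and assertions about them are understood to hold for a set of $\nu$ in the ultrafilter. It is enough to construct a decomposition with $M$ independent of $\nu$.

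Let $v(a)\in[-\infty,\infty]$ be the limit of $\log\|a\|/\log\epsilon$ along the ultrafilter, and call $a$ \emph{moderate} if $v(a)>-\infty$. For moderate polynomials of bounded degree we have $v(a+b)\ge\min\{v(a),v(b)\}$ and $v(ab)\ge v(a)+v(b)$.

Call $w\in\Hc_j$ \emph{decomposable} if $w=\Pi_j\sum_{i\le s}a_ib_i$, where $s$ does not depend on $\nu$ and the $a_i,b_i$ are moderate, with degrees as in Lemma \ref{kane}. For $j=1$ this means that $w=0$. Put $c_j=10^{j-k-1}c$ for $1\le j\le k+1$. Call a finite family of unit vectors $q_i\in\Hc_1\cup\cdots\cup\Hc_k$ \emph{free} if, for every $j$,
\begin{equation}\label{free}
v\Big(w+\sum_{i:\,q_i\in\Hc_j}\lambda_iq_i\Big)\le c_1+\min_{i:\,q_i\in\Hc_j}v(\lambda_i)
\end{equation}
for all moderate scalars $\lambda_i$ and all decomposable $w\in\Hc_j$.

We claim that, given $L$ and a finite list of moderate polynomials of degree at most $j\le k$, there is a free family $Q$ in $\Hc_1\cup\cdots\cup\Hc_j$ such that each $g$ in the list has an approximation $P(Q)$ with $\deg P(Q)\le\deg g$ and $v(g-P(Q))>L$. We use induction on $j$, the case $j=0$ being trivial.

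Let $u_1,\ldots,u_s$ be the projections of the listed polynomials onto $\Hc_j$, and treat them in turn. At each stage, let $E$ consist of the sums of a decomposable element of $\Hc_j$ and moderate multiples of the unit vectors chosen so far. Put $\alpha=\sup_{w\in E}v(u_i-w)$. If $\alpha=\infty$, we choose nothing. Otherwise we take $w\in E$ with $v(u_i-w)>\alpha-c_1/s$, and choose $q=(u_i-w)/\|u_i-w\|$. Then $v(q+w')\le c_1/s$ for all $w'\in E$.

To check (\ref{free}), denote its left-hand side by $y$. By the last inequality, the coefficient of the last chosen vector has $v\ge y-c_1/s$. Removing that term leaves a sum with $v\ge y-c_1/s$. Repeating this at most $s$ times gives $v(\lambda_i)\ge y-c_1$ for all $i$.

Each listed polynomial of degree $j$ is now a sum of moderate multiples of the chosen vectors, finitely many products $ab$ as above, a moderate polynomial of degree less than $j$, and an error of degree at most $j$ with $v>L$. Apply the induction hypothesis, with a sufficiently large value in place of $L$, to all the factors $a,b$ and all the polynomials of degree less than $j$. This proves the claim.

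Apply the claim with $L=N$ to $g_1,\ldots,g_m$ and a coordinate function, which ensures that $M\ge1$. It remains to rule out that $\Pb(\ell_Q(Z)<\epsilon^c)>\epsilon^N$. Suppose that this holds. By hypercontractivity, $\Pb(|\nabla Q(Z)|>\epsilon^{-1})$ is smaller than every fixed power of $\epsilon$. A union bound over an $\epsilon^2$-net of the unit sphere of $\R^M$ therefore gives a unit vector $\lambda$ and a constant $N'$ with
\[\Pb(|\nabla(\lambda\cdot Q)(Z)|<2\epsilon^c)>2\epsilon^{N'}.\]
Let $j$ be the largest index for which some $q_i\in\Hc_j$ has $v(\lambda_i)\le c_j$; it exists because $|\lambda|=1$. Let $q=\sum_{l\le j}\Pi_l(\lambda\cdot Q)$. Then $\|\lambda\cdot Q-q\|\le\epsilon^{c_{j+1}}$, and hypercontractivity gives
\[\Pb(|\nabla q(Z)|<\epsilon^{c_{j+1}/2})>\epsilon^{N'}.\]
By (\ref{free}), $q$ has degree $j$. Lemma \ref{kane}, applied to $q/M$, gives a decomposable $w$ with $v(\Pi_jq-w)\ge c_{j+1}/4=5c_j/2$. For $j=1$ this holds with $w=0$, because $|\nabla q|=\|q\|$. But (\ref{free}) gives $v(\Pi_jq-w)\le2c_j$, a contradiction.
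\end{proof}

The next lemma is an application of Malliavin's integration by parts. Fix a smooth $\chi_0:\R\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. For $0<\eta<1$ and a symmetric $M\times M$ matrix $\Gamma$, let $\chi(\Gamma)=\chi_0(\eta\operatorname{tr}\Gamma^{-1})$ if $\Gamma$ is positive-definite, and $\chi(\Gamma)=0$ otherwise. For $R:\R^d\to\R^M$, let $\Gamma_R=(\langle\nabla R_a,\nabla R_b\rangle)_{a,b}$. Its least eigenvalue is $\ell_R^2$.

\begin{lemma}\label{smooth}
Let $\Phi:\R^M\to[0,1]$ be Borel measurable. Then
\[\Psi(R)=\E[\Phi(R(Z))\chi(\Gamma_R(Z))]\]
is a smooth function on the space of polynomial maps $R$ of degree at most $k$. For $\|R\|\le2\sqrt M$,
\[|D^s\Psi(R)[S_1,\ldots,S_s]|\le C\eta^{-2s}\|S_1\|\cdots\|S_s\|,\]
where $C$ depends only on $k$, $M$ and $s$.
\end{lemma}

\begin{proof}
Suppose first that $\Phi$ is smooth with bounded derivatives. Let $w=w(R,z)$ be a smooth weight that vanishes unless $\Gamma_R(z)\ge\eta I$, and whose derivatives have polynomial growth. Put $y=w\Gamma_R^{-1}S$. Then $w\,\nabla\Phi(R)\cdot S=\sum_ay_a\langle\nabla(\Phi\circ R),\nabla R_a\rangle$. Writing $\partial_S$ for the derivative in $R$ in the direction $S$, and integrating by parts, we obtain
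\[\partial_S\E[\Phi(R)w]=\E\Big[\Phi(R)\Big(\partial_Sw+\sum_{a=1}^M\big(y_a\mathcal NR_a-\langle\nabla y_a,\nabla R_a\rangle\big)\Big)\Big].\]

Apply this formula $s$ times, starting from $w=\chi(\Gamma_R)$. The resulting weight is a sum of at most $C$ terms $\psi(\Gamma_R)\pi$ of the following form. The function $\psi$ is obtained from $\chi$ by at most $2s$ operations, each of which is either differentiation in an entry of $\Gamma$ or multiplication by an entry of $\Gamma^{-1}$. On the support of $\chi$ the entries of $\Gamma^{-1}$ are bounded by $\eta^{-1}$, and hence $|\psi|\le C\eta^{-2s}$. The polynomial $\pi$ is obtained from the coordinates of $R,S_1,\ldots,S_s$ by at most $C$ applications of multiplication, $\mathcal N$ and $\langle\nabla\cdot,\nabla\cdot\rangle$. These operations are bounded on polynomials of bounded degree, uniformly in $d$. Thus $\E|\pi|\le C$ when all $\|S_i\|=1$, which gives the bound. Similar bounds hold on every bounded set of maps $R$.

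For general $\Phi$, take mollifications that converge to $\Phi$ almost everywhere. Where $\Gamma_R$ is invertible, $R$ is a submersion, so preimages of null sets are null. The corresponding functions $\Psi$ therefore converge pointwise. By the Arzel\`a--Ascoli theorem, the limit is smooth and satisfies the same bounds.
\end{proof}

We now introduce the moment condition. Fix $k$, and let $r\ge4$ be an integer. We call a random vector $X$ \emph{$(r,B)$-regular} if
\begin{align}
\E|V(X)|^{r/j}&\le B\quad\text{for all vector-valued $V\in\Hc_j$ with $\|V\|\le1$, $1\le j\le k$,}\label{R1}\\
|\E q(X)|&\le B\|q\|\quad\text{for all polynomials $q$ of degree less than $r$.}\label{R2}
\end{align}
By hypercontractivity, $Z$ is $(r,C)$-regular. For a polynomial $g$ of degree at most $k$, put
\[\sigma(g)=\min\Big\{1,\ \max_{1\le j\le k}\Big(\frac{\|\Pi_jg\|}{|\Pi_0g|}\Big)^{1/j}\Big\},\]
with $0/0=0$. For $A$ represented as in (\ref{class}), put $\sigma(A)=\max_i\sigma(g_i)$. This quantity is small when each $g_i(Z)$ is concentrated about its mean.

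\begin{proposition}\label{expand}
There are $C$ and $\delta_0>0$, depending only on $k$, $m$, $r$ and $B$, with the following property. If $X$ is $(r,B)$-regular, $h=1_A$ with $A\in\A_{k,m}$, and $0<\delta\le\delta_0$, then
\begin{equation}\label{exp}
\Big|\E T_\delta h(X)-\sum_{j=0}^{r-1}\delta^j\E\Pi_jh(X)\Big|\le C\delta^{r-1/2}\sigma(A)^2.
\end{equation}
\end{proposition}

\begin{proof}
We begin by defining a substitute for $|x|$. For a polynomial map $Q$ of degree at most $k$, let $Q_{u,x}(z)=Q(ux+\sqrt{1-u^2}z)$. The addition formula for Hermite polynomials gives
\begin{equation}\label{add}
Q_{u,x}(z)=\sum_{j+l\le\deg Q}u^j(1-u^2)^{l/2}Q^{j,l}(x,z),\qquad0\le u\le1,
\end{equation}
where $Q^{j,l}$ lies in $\Hc_j$ as a function of $x$ and in $\Hc_l$ as a function of $z$. Taking $u^2=1/2$ and using orthogonality, we see that $Q^{j,l}$ has norm at most $2^{k/2}\|Q\|$ as a function of both variables. Define $\Lambda_0=1$ and, for $Q\neq0$,
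\[\Lambda_Q(x)=1+\max_{j\ge1,\,l\ge0}\big(\|Q^{j,l}(x,\cdot)\|/\|Q\|\big)^{1/j}.\]
Applying (\ref{R1}) to the maps $x\mapsto Q^{j,l}(x,\cdot)$ gives
\begin{equation}\label{lam}
\E\Lambda_Q(X)^r\le C,
\end{equation}
and the same holds for $Z$. Differentiating (\ref{add}) gives
\begin{equation}\label{der}
\|\partial_u^sQ_{u,x}\|\le C\Lambda_Q(x)^s\|Q\|,\qquad 1\le s\le r,\quad0\le u\le\frac1{2\Lambda_Q(x)}.
\end{equation}
At $u=0$, this derivative is a polynomial in $x$ of degree at most $s$. Also, $Q_{0,x}=Q$.

We next show that the left-hand side of (\ref{exp}) is at most $C\delta^{r-1/4}$. Discarding zero polynomials, we may assume that $\|g_i\|=1$ in (\ref{class}). Apply Lemma \ref{decomp} with $\epsilon=\delta$, $c=1/(24r)$ and $N=2kr$. Define $\Psi$ as in Lemma \ref{smooth}, with
\[\eta=\delta^{3c},\qquad\Phi=F(\sgn P_1,\ldots,\sgn P_m).\]
Let $\Lambda$ be the maximum of $\Lambda_Q$ and all the $\Lambda_{g_i}$ and $\Lambda_{e_i}$. Let $a_s(x)$ be the $s$-th Taylor coefficient at $0$ of $u\mapsto\Psi(Q_{u,x})$. By the chain rule, Lemma \ref{smooth} and (\ref{der}), $a_s$ is a polynomial of degree at most $s$, and $|a_s|\le C(\delta^{-6c}\Lambda)^s$ for $s<r$. Put $\pi=\sum_{s<r}\delta^sa_s$. We claim that
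\begin{equation}\label{point}
|T_\delta h(x)-\pi(x)|\le C(\delta^{1-6c}\Lambda(x))^r=C\delta^{r-1/4}\Lambda(x)^r,\qquad x\in\R^d.
\end{equation}

If $\delta\Lambda(x)>\delta^{2c}$, then $\delta^{1-6c}\Lambda(x)\ge1$, and (\ref{point}) follows from the bounds on the $a_s$. Suppose that $\delta\Lambda(x)\le\delta^{2c}$. For small $\delta_0$ and $0\le u\le\delta$, inequality (\ref{der}) gives
\[\|Q_{u,x}-Q\|\le C\delta^{2c},\qquad\|(g_i)_{\delta,x}\|\ge\tfrac12,\qquad\|(e_i)_{\delta,x}\|\le2\delta^N.\]
By the first inequality and hypercontractivity, $\ell_{Q_{\delta,x}}(Z)\ge\delta^c/2$ outside an event of probability $C\delta^r$. In that case $\eta\operatorname{tr}\Gamma_{Q_{\delta,x}}^{-1}\le4M\delta^c\le1/2$, so the cutoff $\chi$ equals $1$. By the other two inequalities, (\ref{cw}) and Chebyshev's inequality,
\[|(e_i)_{\delta,x}(Z)|\le\delta^{N/2}<|(g_i)_{\delta,x}(Z)|\quad\text{for all }i\]
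outside an event of probability $C\delta^r$. In that case $(g_i)_{\delta,x}$ and $P_i(Q_{\delta,x})$ have the same sign. Hence $|T_\delta h(x)-\Psi(Q_{\delta,x})|\le C\delta^r$. The $r$-th derivative of $\Psi(Q_{u,x})$ on $[0,\delta]$ is bounded by $C(\delta^{-6c}\Lambda(x))^r$, and Taylor's theorem now gives (\ref{point}).

We also have $\|T_\delta h-\sum_{j<r}\delta^j\Pi_jh\|\le\delta^r$. Together with (\ref{point}) and (\ref{lam}) for $Z$, this shows that $\pi-\sum_{j<r}\delta^j\Pi_jh$ has Gaussian $L^1$ norm at most $C\delta^{r-1/4}$. It is a polynomial of degree less than $r$. Its $L^2$ norm therefore satisfies the same bound, and by (\ref{R2}) so does the absolute value of its expectation at $X$. Using (\ref{point}) and (\ref{lam}) for $X$, we conclude that the left-hand side of (\ref{exp}) is at most $C\delta^{r-1/4}$. This proves (\ref{exp}) when $\sigma:=\sigma(A)\ge\delta^{1/8}$.

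Finally, suppose that $\sigma<\delta^{1/8}$. The left-hand side of (\ref{exp}) is unchanged if we replace $h$ by $\tilde h=h-F(\sgn\Pi_0g_1,\ldots,\sgn\Pi_0g_m)$, and
\begin{equation}\label{tilde}
|\tilde h|\le\sum_{i=1}^m\sum_{j=1}^k1\{|\Pi_jg_i|\ge|\Pi_0g_i|/k\}.
\end{equation}
Let $\Lambda'=\max_{i,j}\Lambda_{\Pi_jg_i}$. By (\ref{add}),
\[\|(\Pi_jg_i)_{\delta,x}\|\le C|\Pi_0g_i|\,(\sigma\max\{1,\delta\Lambda'(x)\})^j.\]
Markov's inequality and hypercontractivity now give, for every fixed $s>0$,
\[\|\tilde h\|\le C\sigma^s,\qquad|T_\delta\tilde h(x)|\le C(\sigma\max\{1,\delta\Lambda'(x)\})^s.\]
Take $s=r$ in the second inequality when $\delta\Lambda'(x)>1$, and $s=8r+2$ in all other cases. By (\ref{R2}) and (\ref{lam}), the left-hand side of (\ref{exp}) is at most $C(\sigma^{8r+2}+\sigma^r\delta^r)\le C\delta^r\sigma^2$.
\end{proof}

\begin{remark}
The weight $\Lambda$ involves the $j$-th root of a polynomial of degree $j$. For $r=4$, inequality (\ref{lam}) therefore needs only fourth moments of linear forms and second moments of polynomials of degree at most $k$. This is the source of the number $\max\{4,2k\}$.
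\end{remark}

We end this section by bounding $\sigma$ at a random location. The bound involves only two polynomials of the same degree $k$, and this will allow our induction to close.

\begin{lemma}\label{local}
Let $A\in\A_{k,m}$, $t>0$ and $0\le\theta\le1$. Represent $A_x=(A-x)/t$ by the polynomials $g_i(x+t\,\cdot)$. Then, for every random vector $S$,
\[\E\min\{\theta,\sigma(A_S)^2\}\le C(t+\theta\Delta_{k,2}(S)).\]
\end{lemma}

\begin{proof}
It is enough to treat one polynomial $g$. Let $q(x)=\E g(x+tZ)$. The projection of $g(x+t\,\cdot)$ onto $\Hc_j$ has norm $t^j|\nabla^jq(x)|/\sqrt{j!}$. Hence, if $\sigma(A_x)>s$, then $|\nabla^jq(x)|>\lambda^j|q(x)|$ for some $1\le j\le k$, where $\lambda=s/t$.

Kelley and Meka \cite[Lemma 1.6]{km} proved that, for every $\lambda>0$, with probability at least $1-C/\lambda$ we have $|\nabla^jq(Z)|\le\lambda|\nabla^{j-1}q(Z)|$ for all $1\le j\le k$. Thus $\Pb(|\nabla^jq(Z)|>\lambda^j|q(Z)|)\le C/\lambda$.

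Let $G$ be a standard normal tensor of order $j$ and $\zeta$ a standard normal variable, both independent of everything else. Recall that $\Pb(|\zeta|\ge1)>1/4$. For fixed $G$, the set $\{|\langle G,\nabla^jq\rangle|>\lambda^j|q|\}$ belongs to $\A_{k,2}$, since it is determined by the signs of $\langle G,\nabla^jq\rangle\pm\lambda^jq$. Therefore
\begin{align*}
\Pb(|\nabla^jq(S)|>\lambda^j|q(S)|)&\le4\Pb(|\langle G,\nabla^jq(S)\rangle|>\lambda^j|q(S)|)\\
&\le4\Delta_{k,2}(S)+4\Pb(|\zeta||\nabla^jq(Z)|>\lambda^j|q(Z)|)\\
&\le4\Delta_{k,2}(S)+C\lambda^{-1}\E|\zeta|^{1/j}.
\end{align*}
It follows that $\Pb(\sigma(A_S)>s)\le C(t/s+\Delta_{k,2}(S))$. Multiply by $2s$ and integrate over $0<s<\sqrt\theta$.
\end{proof}

\section{Limit theorems under moment conditions}

Throughout this section, $X_1,\ldots,X_n$ are independent random vectors in $\R^d$ with mean zero and identity covariance, and $W_n=n^{-1/2}\sum_{i=1}^nX_i$. We put
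\[\rho_K=\max\Big\{1,\ \max_i\max_{3\le j\le K}|\kappa_j(X_i)|^{1/(j-2)}\Big\},\qquad\mu_4=\max_i\E|X_i|^4.\]
These quantities are taken to be infinite if the relevant moments do not exist. The following is our main result.

\begin{theorem}\label{main}
Let $k,m\ge1$ and $K=\max\{4,2k\}$. There is a constant $C$, depending only on $k$ and $m$, such that
\[\Delta_{k,m}(W_n)\le\frac{C\min\{\rho_K,\sqrt{\mu_4}\}}{\sqrt n}.\]
\end{theorem}

We first check that sufficiently long blocks of summands are regular. For a set $J$ of indices, write $S_J=\sum_{i\in J}X_i$ and $W_J=S_J/\sqrt{|J|}$.

\begin{lemma}\label{reg}
\emph{(i)} Let $K\ge\max_{1\le j\le k}2j\lceil r/(2j)\rceil$. If $|\kappa_j(U)-\kappa_j(Z)|\le B_0$ for $1\le j\le K$, then $U$ is $(r,B)$-regular, with $B$ depending only on $K$ and $B_0$.

\emph{(ii)} Let $K=\max\{4,2k\}$. If $|J|\ge\min\{\rho_K^2,\mu_4\}$, then $W_J$ is $(4,B)$-regular, with $B$ depending only on $k$.
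\end{lemma}

\begin{proof}
(i) Define the Hermite tensors by $\exp(\theta\cdot x-|\theta|^2/2)=\sum_j\langle\mathbf H_j(x),\theta^{\otimes j}\rangle/j!$. Comparing generating series up to order $K$, we see that $\E\mathbf H_j(U)$ is a sum, over the partitions of $\{1,\ldots,j\}$, of tensor products of the differences $\kappa_l(U)-\kappa_l(Z)$. Thus $|\E\mathbf H_j(U)|\le C$ for $j\le K$. Since $\|\langle T,\mathbf H_j\rangle\|^2=j!|T|^2$ for symmetric $T$, we have $|\E q(U)|\le C\|q\|$ whenever $\deg q\le K$. This gives (\ref{R2}). Taking $q=|V|^{2\lceil r/(2j)\rceil}$ gives (\ref{R1}).

(ii) If $|J|\ge\rho_K^2$, then $|\kappa_j(W_J)|\le(\rho_K^2/|J|)^{(j-2)/2}\le1$ for $3\le j\le K$, and (i) applies.

Suppose instead that $|J|\ge\mu_4$. Put $\xi_i=X_i/\sqrt{|J|}$, so that $\sum_{i\in J}\E|\xi_i|^4\le1$. For a tensor $T$ of order three,
\[|\langle T,\kappa_3(W_J)\rangle|\le\Big(\sum_i\E|T(\xi_i,\cdot,\cdot)|^2\Big)^{1/2}\Big(\sum_i\E|\xi_i|^4\Big)^{1/2}\le|T|.\]
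Hence $|\kappa_3(W_J)|\le1$, and (\ref{R2}) follows as in (i).

Write $\xi_i'=\xi_i1\{|\xi_i|\le1\}$, $\xi_i''=\xi_i-\xi_i'$, $U=\sum_i\xi_i'$ and $Y=\sum_i\xi_i''$. Since $\sum_i\E|\xi_i''|^s\le1$ for $1\le s\le4$, we have $\E|Y|^4\le C$. For $j\ge4$, we have $|\kappa_j(\xi_i')|\le C\E|\xi_i'|^j\le C\E|\xi_i|^4$. For $j\le3$, the identity $\E\xi_i'=-\E\xi_i''$ gives $|\kappa_j(\xi_i')-\kappa_j(\xi_i)|\le C\E|\xi_i''|^4$. Summing over $i$ shows that (i) applies to $U$.

Now let $V\in\Hc_j$ with $\|V\|\le1$. Then $\nabla^lV\in\Hc_{j-l}$ has norm at most $C$, and Taylor's formula gives
\[|V(U+Y)|^{1/j}\le C\Big(|Y|+\max_{0\le l<j}|\nabla^lV(U)|^{1/(j-l)}\Big).\]
The right-hand side has fourth moment at most $C$, which proves (\ref{R1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $m\ge2$ and that $b=\lceil\min\{\rho_K^2,\mu_4\}\rceil$ is finite. Write $\Delta=\Delta_{k,m}$ and $D_l=\max_{|I|=l}\Delta(W_I)$. We show that $D_l\le C\sqrt{b/l}$ for $l\le n$. Fix $A\in\A_{k,m}$, and take $Z$ independent of the other random vectors.

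\emph{Step 1: replacing one block.} Let $|J|\ge b$, and let $S$ be independent of $S_J$. Let $\tau^2=v+|J|$, where $v>0$, and suppose that $\delta=\sqrt{|J|}/\tau\le\delta_0$. Then
\[S_J+\sqrt vZ=\tau(\delta W_J+\sqrt{1-\delta^2}Z).\]
The functional $q\mapsto\E q(W_J)$ vanishes on $\Hc_1$ and $\Hc_2$. On $\Hc_3$ it is the inner product with some $q_J\in\Hc_3$, and $\|q_J\|\le C$ by Lemma \ref{reg}. Condition on $S$, and apply Proposition \ref{expand} with $r=4$ to the set $(A-S)/\tau$. This gives
\begin{align}
&|\Pb(S+S_J+\sqrt vZ\in A)-\Pb(S+\tau Z\in A)|\nonumber\\
&\qquad\le\delta^3|\E[1_A(S+\tau Z)q_J(Z)]|+C\delta^{7/2}\E\sigma((A-S)/\tau)^2.\label{step}
\end{align}
The right-hand side is always at most $C\delta^3$.

Suppose further that $S$ is a sum of $l'\ge1$ of the $X_i$, and put $t=\tau/\sqrt{l'}$. By conditioning on $Z$, we may replace $S$ in the first expectation by a normal vector with the same covariance, at a cost of $CD_{l'}$. After this replacement, the conditional expectation of $q_J(Z)$ given $S+\tau Z$ is $(t/\sqrt{1+t^2})^3q_J((S+\tau Z)/\sqrt{l'+\tau^2})$. The expectation is then at most $Ct^3$ in absolute value. For the second expectation we use Lemma \ref{local} with $\theta=1$. In this case, therefore, (\ref{step}) is at most
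\begin{equation}\label{step2}
C(\delta^3D_{l'}+\delta^3t^3+\delta^{7/2}t).
\end{equation}

\emph{Step 2: a crude bound.} We claim that
\begin{equation}\label{crude}
D_l\le C(b/l)^{1/(16k)}.
\end{equation}
Let $|I|=l$ and $a=(b/l)^{1/8}$; we may assume that $a$ is small. The vector $Y=\sqrt{1-a^2}W_I+aZ$ is a multiple of $S_I+\sqrt vZ$, with $v\ge la^2$. Divide $I$ into at most $a^{-8}$ blocks with sizes in $[b,2b)$, and replace them in turn using (\ref{step}). At each step $\delta^2\le2a^6$, and so $\Delta(Y)\le Ca$.

Let $g$ have degree at most $k$ and norm $1$. Comparing (\ref{add}) at $u=\sqrt{1-a^2}$ and at $u=1$ gives $\|g_{u,x}-g(x)\|\le Ca\Lambda_g(x)^k$. By (\ref{lam}) and Chebyshev's inequality,
\[\Pb(|g(Y)-g(W_I)|>\sqrt a)\le\Pb(\Lambda_g(W_I)^k>a^{-1/4})+C\sqrt a\le Ca^{1/(2k)}.\]
By (\ref{cw}), we also have $\Pb(|g(Y)|\le\sqrt a)\le Ca^{1/(2k)}+\Delta(Y)$. Thus $g(Y)$ and $g(W_I)$ have the same sign outside an event of probability $Ca^{1/(2k)}$. Applying this to the non-zero polynomials defining $A$ proves (\ref{crude}).

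\emph{Step 3: the recursion.} Let $L\ge\delta_0^{-2}$ be a positive integer, to be chosen later. The constants $C$ below do not depend on $L$. Let $|I|=l\ge2(L+1)b$, and put
\[\beta=\sqrt{b/l},\qquad D^*=\max_{l/2\le l'<l}D_{l'}.\]
Divide $I$ into an initial block $J_0$ of size $l_0\in[Lb,(L+1)b)$ and further blocks of size exactly $b$.

We first replace $S_{J_0}$ by $\sqrt{l_0}Z$. For every $A'\in\A_{k,m}$,
\begin{equation}\label{first}
|\Pb(W_{J_0}\in A')-\Pb(Z\in A')|\le C\min\{D_{l_0},\sigma(A')^2\}.
\end{equation}
Indeed, the bound $D_{l_0}$ holds by definition. If $\sigma(A')<1$, then (\ref{tilde}), (\ref{R1}) and Markov's inequality give the bound $C\sigma(A')^4$. Apply (\ref{first}) conditionally, with $A'=(A-S_{I\setminus J_0})/\sqrt{l_0}$. By Lemma \ref{local} with $\theta=D_{l_0}$, and by (\ref{crude}), this replacement costs at most
\[C\big(\sqrt{l_0/(l-l_0)}+D_{l_0}D^*\big)\le C\big(\sqrt L\beta+L^{-1/(16k)}D^*\big).\]

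Number the other blocks $i=L+1,L+2,\ldots$, and replace them in this order. There are at most $\beta^{-2}$ of them. For block $i$ we have $\tau^2\ge ib$, so that $\delta\le i^{-1/2}\le\delta_0$, and the remaining sum has $l'=l-\tau^2$ terms. If $l'<l/2$, then $\delta\le\sqrt2\beta$, and the cost is at most $C\beta^3$. If $l'\ge l/2$, then $\delta t\le\sqrt2\beta$, and by (\ref{step2}) the cost is at most
\[C(i^{-3/2}D^*+\beta^3+i^{-5/4}\beta).\]
Summing all the costs, we obtain
\[D_l\le C_1\sqrt L\sqrt{b/l}+C_1L^{-1/(16k)}\max_{l/2\le l'<l}D_{l'},\]
where $C_1$ depends only on $k$ and $m$.

Choose $L$ with $C_1L^{-1/(16k)}\le1/2$, and let $C_2=\max\{\sqrt{2(L+1)},4C_1\sqrt L\}$. The inequality $D_l\le C_2\sqrt{b/l}$ is trivial for $l<2(L+1)b$. It follows for larger $l$ by induction, since $1/4+1/\sqrt2<1$.
\end{proof}

The normal distribution has no cumulants of order greater than two. Matching moments therefore remove all dependence on the dimension.

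\begin{corollary}\label{match}
Suppose that each $X_i$ has the same mixed moments as $Z$ up to order $\max\{4,2k\}$. Then $\Delta_{k,m}(W_n)\le Cn^{-1/2}$, where $C$ depends only on $k$ and $m$.
\end{corollary}

\begin{remark}
The bounds are uniform over the coefficients of the polynomials. They therefore compare $g(\mu+\Sigma^{1/2}W_n/\sqrt n)$ with $g(\mu+\Sigma^{1/2}Z/\sqrt n)$ uniformly in $\mu$ and $\Sigma$, including at and near points where $\nabla g(\mu)=0$. Taking $m=2$ covers ratios of polynomials.
\end{remark}

Neither the number of moments nor the rate in Corollary \ref{match} can be improved.

\begin{proposition}\label{sharp}
\emph{(i)} For all $k$ and $n$ there are a dimension $d$ and identically distributed summands, with normal moments up to order $\max\{4,2k\}-1$, such that $\Delta_{k,1}(W_n)\ge1/5$.

\emph{(ii)} For every $p\ge2$ there are a law on $\R$ with normal moments up to order $p$ and a constant $c>0$ such that $\Delta_{1,1}(W_n)\ge cn^{-1/2}$ for all $n$.
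\end{proposition}

\begin{proof}
(i) For $k=1$, let $X_i$ equal $\pm a$ with probability $1/(2a^2)$ each, and $0$ otherwise. Then $\Pb(W_n>0)\to0$ as $a\to\infty$.

Now let $k\ge2$, and let $\phi$ be the standard normal density on $\R$. By linear independence of the Hermite polynomials on $[-1,1]$, there is a function $\psi$ with $|\psi|\le1$ such that $\int\psi H_k\phi=\theta>0$, while $\int\psi H_j\phi=0$ for all other $0\le j<2k$. Given independent fair signs $s_i$, let $X_i$ have independent coordinates with density $(1+s_i\psi)\phi$. Among the multivariate Hermite polynomials of degrees $1,\ldots,2k-1$, only the $H_k(x_j)$ have non-zero conditional mean. That mean is $s_i\theta$, which averages to zero. Hence $2k-1$ moments match.

Let $g(x)=d^{-1}\sum_jH_k(x_j)$. As $d\to\infty$, the law of large numbers gives $g(Z)\to0$ and $g(W_n)\to\theta n^{-k/2}\sum_is_i$ in distribution. Since $\Pb(\sum_is_i\ge1)\ge1/4$, the set $\{g>\theta n^{-k/2}/2\}$ gives the result.

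(ii) Consider the vectors of the first $p$ moments of finitely supported laws on the rationals. They form a convex set. Perturbing $\phi$ as in (i) shows that its closure contains a neighbourhood of the normal moment vector, so the set itself contains that vector. The corresponding law lies on a lattice. By Chebyshev's inequality, $W_n$ puts mass at least $3/4$ on $O(\sqrt n)$ points, and so has an atom of mass at least $cn^{-1/2}$.
\end{proof}

When fewer moments match, Theorem \ref{main} tells us how fast the dimension may grow. Part (i) below is in the setting of the multivariate theorem of \cite{gaunt16}.

\begin{corollary}\label{dims}
\emph{(i)} Let all coordinates of all the $X_i$ be independent copies of a fixed random variable $\zeta$ with finite moments of every order. Suppose that its first $p\ge2$ moments are normal, that its $(p+1)$-th moment is not, and that $k\ge p+1$. Then, as $n\to\infty$, $\Delta_{k,m}(W_n)\to0$ if and only if $d=o(n^{p-1})$.

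\emph{(ii)} Suppose that $\operatorname{Var}q(X_i)\le\varpi\E|\nabla q(X_i)|^2$ for all $i$ and all polynomials $q$. Then $\Delta_{k,m}(W_n)\le C\sqrt{\varpi d/n}$, where $C$ depends only on $k$ and $m$.
\end{corollary}

\begin{proof}
(i) We have $|\kappa_j(X_i)|=\sqrt d|\kappa_j(\zeta)|$, which vanishes for $3\le j\le p$. Thus $\rho_K^2=O(d^{1/(p-1)})$, and the condition is sufficient.

Conversely, let $g(x)=d^{-1/2}\sum_jH_{p+1}(x_j)$. Both $g(W_n)$ and $g(Z)$ have bounded variance. If their Kolmogorov distance tends to zero, then $g(W_n)$ is tight and hence bounded in $L^2$. It follows that $\E g(W_n)-\E g(Z)\to0$. This difference equals $\kappa_{p+1}(\zeta)\sqrt d\,n^{-(p-1)/2}$.

(ii) Write $X=X_i$, and define the Appell tensors by the formal series $\mathrm e^{\theta\cdot x}/\E\mathrm e^{\theta\cdot X}=\sum_s\langle\mathbf A_s(x),\theta^{\otimes s}\rangle/s!$. Then $\mathbf A_1(x)=x$. For $s\ge1$ and symmetric $T$,
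\[\E\mathbf A_s(X)=0,\qquad\E[X\otimes\mathbf A_s(X)]=\kappa_{s+1}(X),\qquad\nabla\langle T,\mathbf A_s\rangle=s\,T(\cdot,\mathbf A_{s-1}).\]
Applying the hypothesis $s-1$ times gives $\E\langle T,\mathbf A_s(X)\rangle^2\le(s!)^2\varpi^{s-1}|T|^2$. By the Cauchy--Schwarz inequality, each of the $d$ slices of $\kappa_{s+1}(X)$ has norm at most $s!\varpi^{(s-1)/2}$. Since $\varpi\ge1$, we obtain $\rho_K\le C\sqrt{\varpi d}$.
\end{proof}

Klartag \cite{klartag} proved that $\varpi\le C\log(2d)$ for isotropic log-concave vectors. For these, part (ii) gives the bound $C\sqrt{d\log(2d)/n}$.

\begin{remark}
If $\mu_4=O(d^2)$, then Theorem \ref{main} gives convergence when $d=o(\sqrt n)$. For $k\ge3$ this condition cannot be weakened. Let $d\le n$, and let $X_i$ be $\sqrt d\,\zeta$ times an independent, uniformly chosen coordinate vector. Here $\zeta$ is bounded, with mean $0$, variance $1$ and $\E\zeta^3\ne0$. Each coordinate of $W_n$ has bounded cumulants, and the mixed cumulants of two coordinates are $O(1/n)$. Hence, for $g(x)=d^{-1/2}\sum_jH_3(x_j)$, the variance of $g(W_n)$ is bounded, while its mean is $dn^{-1/2}\E\zeta^3$. As in the proof of Corollary \ref{dims}, convergence forces $d=o(\sqrt n)$.
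\end{remark}

By Proposition \ref{sharp}, a rate faster than $n^{-1/2}$ needs an assumption beyond matching moments. We conclude by showing that a normal component is enough to recover the rate of \cite{gaunt16} for our non-smooth test functions, in any dimension.

\begin{theorem}\label{fast}
Let $p\ge2$ and $0<\alpha\le1/2$. Suppose that each $X_i$ has normal moments up to order $p$, and is the sum of an $N(0,\alpha^2I)$ vector and an independent vector. Then
\[\Delta_{k,m}(W_n)\le C\,\rho_{p+2k+1}^{\,p-1}\,n^{-(p-1)/2},\]
where $C$ depends only on $k$, $m$, $p$ and $\alpha$.
\end{theorem}

\begin{proof}
Write $X_i=\alpha Z_i+\sqrt{1-\alpha^2}X_i'$. The $X_i'$ have mean zero and identity covariance, and $\kappa_j(X_i')=(1-\alpha^2)^{-j/2}\kappa_j(X_i)$ for $j\ge3$. Let $b=\lceil\rho_{p+2k+1}^2\rceil$; we may assume that $n/b$ is large. For $|J|\ge b$, the standardised sum $W_J'$ of the $X_i'$ has normal moments up to order $p$. It is $(p+2,C)$-regular by Lemma \ref{reg}(i). Proposition \ref{expand} with $r=p+2$ therefore gives
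\[|\E T_\delta1_A(W_J')-\Pb(Z\in A)|\le C\delta^{p+1},\qquad A\in\A_{k,m},\quad\delta\le\delta_0.\]
In distribution, $W_n$ is a multiple of $\sum_iX_i'+\sqrt vZ$, with $v\ge\alpha^2n$. Replace blocks with sizes in $[b,2b)$ in turn, as in Step 2 of the proof of Theorem \ref{main}. There are at most $n/b$ blocks, and $\delta^2\le2b/(\alpha^2n)$ for each. The total error is at most $C(b/n)^{(p-1)/2}$.
\end{proof}

\end{document}
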